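\documentclass[11pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref,bm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\kA}{\mathsf{A}}
\newcommand{\kD}{\mathsf{D}}
\newcommand{\kI}{\mathsf{I}}
\newcommand{\kK}{\mathsf{K}}
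\newcommand{\kS}{\mathsf{S}}
\newcommand{\kT}{\mathsf{T}}

\title{Hamilton cycles in the evolution of high-dimensional graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the edges of a complete graph or a hypercube are revealed in a random order, a Hamilton cycle typically appears as soon as the minimum degree reaches two. We show that this, and much more, follows from a local property of the host graph. Let $G$ be a connected $d$-regular graph with exponentially many vertices, in which every walk of length three can be bypassed by short, evenly spread walks of odd length. We prove that with high probability the random subgraph process on $G$ contains $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles at every step at which its minimum degree $\delta$ is at most $(1-\eta)d$, for any fixed $\eta>0$.

The theorem applies to a large class of simple polytopes, including permutahedra and associahedra, and to the middle layers graph. It determines the thresholds for a perfect matching and a Hamilton cycle in the permutahedron, answering a question of Collares, Doolittle and Erde. For the hypercube it proves an exact form of a packing conjecture of Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus. The main new tool is a sparsification lemma for cuts which does not depend on the order of the graph.
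\end{abstract}
\maketitle

\section{Introduction}

The \emph{random subgraph process} on a host graph $G$ starts from the empty graph on $V(G)$ and inserts the edges of $G$ in a uniformly random order. Stopping it after a binomial number of steps gives the percolated graph $G_p$, in which each edge is present independently with probability $p$. The early part of this evolution is marked by the birth of a giant component, and the later part by the arrival of spanning structures.

A graph with minimum degree $\delta$ has at most $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles. Let us say that it has a \emph{full packing} if it contains $\lfloor\delta/2\rfloor$ Hamilton cycles and, when $\delta$ is odd and the number of vertices is even, also a perfect matching, all pairwise edge-disjoint. In the complete graph, the minimum degree is the only obstruction. The case $k=2$ of the following result is due to Bollob\'as~\cite{B84} and to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS85}.

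\begin{theorem}[\cite{BF85}]
Let $k$ be fixed. With high probability (whp), the process on $K_n$ has a full packing at the step at which its minimum degree reaches $k$.
\end{theorem}

It was later shown that $G(n,p)$ whp has a full packing for every $p=p(n)$~\cite{KKO15,KS12,KO14}.

Sparse geometric hosts have proved much harder. For the hypercube $Q^n$, Bollob\'as~\cite{B90} found the hitting time for a perfect matching, and Diskin and Geisler~\cite{DG} extended this to products of regular graphs of bounded order. The corresponding problem for Hamilton cycles was open from the 1980s until the work of Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus, whose proof makes heavy use of the product structure of the cube.

\begin{theorem}[\cite{CEGKO}]\label{t:cube}
Let $k$ be fixed. Then whp the process on $Q^n$ has a full packing at the step at which its minimum degree reaches $k$.
\end{theorem}

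They asked whether $k$ may grow with $n$, and proposed an approximate statement.

\begin{conjecture}[\cite{CEGKO}]\label{c:cube}
For all $p\in(1/2,1]$ and $\eta>0$, whp $Q^n_p$ contains $(1/2-\eta)\delta(Q^n_p)$ edge-disjoint Hamilton cycles.
\end{conjecture}

Both $K_n$ and $Q^n$ are graphs of simple polytopes. Collares, Doolittle and Erde~\cite{CDE} studied a third such graph, the \emph{permutahedron} $\Perm(n)$, which is the Cayley graph of $S_{n+1}$ generated by the adjacent transpositions. They located its percolation and connectivity thresholds, raised the possibility that simple polytopes evolve in a universal way, and posed the following problem.

\begin{question}[\cite{CDE}]\label{q:perm}
Where are the thresholds for a perfect matching and for a Hamilton cycle in $\Perm(n)_p$, and are they the same as the connectivity threshold?
\end{question}

There has been much recent progress on Hamiltonicity in general classes of graphs. Chen, Chen, Im and Wang~\cite{CCIW} proved hitting time results for strong spectral expanders. Brada\v{c} and Janzer~\cite{BJ} treated weak expanders whose degree is a large power of the logarithm of their order, and Bedert, Dragani\'c, M\"uyesser and Pavez-Sign\'e~\cite{BDMP} treated moderately dense Cayley graphs. For nearly spanning cycles, see~\cite{ADEKKL,CHS}. The permutahedron is a poor expander and has sublogarithmic degree, so it lies outside the scope of these theorems on Hamilton cycles. We replace global assumptions by a local one.

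\begin{definition}\label{d:routable}
A $d$-regular graph is \emph{$L$-routable} if every walk $W=xuvy$ of length three can be assigned a randomly chosen walk $R_W$ from $x$ to $y$, its \emph{bypass}, which has odd length at most $L$, is a path whenever $W$ is a path, and satisfies the following for all vertices $z$ and edges $f$.
\begin{enumerate}[(R1)]
\item $\PP(z\text{ is an inner vertex of }R_W)\le L/d$ for every $W$.
\item $\sum_{x\in N(u),\,y\in N(v)}\PP(f\in R_{xuvy})\le L$ for all adjacent $u,v$.
\item $\sum_W\PP(f\in R_W)\le Ld^2$.
\end{enumerate}
\end{definition}

Informally, no vertex or edge is overused by the bypasses. In the hypercube, for instance, one may flip two random coordinates that $W$ does not use, follow $W$, and flip them back. Our main result describes almost the whole of the later evolution of any such graph.

\begin{theorem}\label{t:main}
Let $L,\eta>0$ be fixed, and let $G$ be a connected $L$-routable graph of degree $d\to\infty$ with at least $e^{d/L}$ vertices. Then whp the random subgraph process on $G$ has a full packing at every step at which its minimum degree is at most $(1-\eta)d$.
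\end{theorem}

In particular, the process becomes Hamiltonian exactly when its minimum degree reaches two. The hypotheses hold for many familiar graphs.

\begin{proposition}\label{p:examples}
There is an absolute constant $L$ such that, for large $d$, the following graphs of degree $d$ are $L$-routable and have at least $2^d$ vertices.
\begin{enumerate}[$(i)$]
\item The graph of any simple $d$-polytope with no triangular $2$-face in which, for every edge, at least three quarters of the $2$-faces containing it are quadrilaterals.
\item The middle layers graph and the odd graph.
\end{enumerate}
\end{proposition}

Class $(i)$ contains the hypercube, the permutahedron, the standard Cayley graph of every finite Coxeter group of large rank, and the associahedron. Hence Theorem~\ref{t:main} contains Theorem~\ref{t:cube}. It also shows that whp $Q^n_p$ has a full packing for each fixed $p\in(1/2,1)$, which is an exact form of Conjecture~\ref{c:cube}. (The case $p=1$ of the conjecture is covered by Theorem~\ref{t:det} below.) For the associahedron, the middle layers graph and the odd graph, which have $4^{d+o(d)}$ vertices, it places the threshold for Hamiltonicity at $p=3/4$. Finally, it answers Question~\ref{q:perm}.

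\begin{corollary}\label{c:perm}
Let $c\in\mathbb{R}$ be fixed and write $1-p=\frac{e}{n}\bigl(1-\frac{s}{n}\bigr)$.
\begin{enumerate}[$(i)$]
\item If $s=\frac32\log n+c$, then $\PP(\Perm(n)_p\text{ has a perfect matching})\to\exp(-\sqrt{2\pi}\,e^{-c})$.
\item If $s=\frac72\log n+c$, then $\PP(\Perm(n)_p\text{ is Hamiltonian})\to\exp(-\sqrt{2\pi}\,e^{-c-1})$.
\end{enumerate}
\end{corollary}

The window in $(i)$ is the connectivity window found in~\cite{CDE}, so Hamiltonicity arrives strictly later.

The host graphs in Theorem~\ref{t:main} are not assumed to be Hamiltonian. We prove that they are, with no assumption on their order, symmetry or global expansion.

\begin{theorem}\label{t:det}
For all $L,\eta>0$, every connected $L$-routable graph of sufficiently large degree $d$ contains $(1/2-\eta)d$ edge-disjoint Hamilton cycles.
\end{theorem}

As a by-product we obtain a probabilistic proof, in large dimension, that the middle layers graph and the odd graph are Hamiltonian, as was shown by explicit constructions in~\cite{M16,MNW}.

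To prove these results we first cover most edges by evenly spread $2$-factors with few short cycles. We then turn each of them into a Hamilton cycle by changing a small proportion of its edges: we plant a sparse connected network of switches, rematch the $2$-factor so that every cycle meets the network, and use the switches to merge the cycles. Several of these ideas have a history. Cycles are merged along alternating cycles in~\cite{GMN}, our switches are ladders of the kind used in sorting networks~\cite{KLOP,HMMP}, and packing Hamilton cycles by way of random layers and K\"onig's theorem follows~\cite{FKL}.

The main difficulty is that everything must be spread out locally, in a graph which is too large for union bounds. Karger's sampling theorem~\cite{K99} thins out a graph while preserving its cuts, at a cost logarithmic in the number of vertices. We prove a local version, by splitting cuts into pieces and encoding each piece by a small fingerprint, in the spirit of Sapozhenko~\cite{S87}.

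Section~\ref{s:prelim} collects standard tools. Section~\ref{s:routes} isolates the properties of a random subgraph that we use, and Section~\ref{s:cuts} proves the sparsification lemma. Sections~\ref{s:frac} and~\ref{s:network} deal with fractional matchings and with the network. We pack Hamilton cycles in Section~\ref{s:pack}, prove Theorem~\ref{t:main} in Section~\ref{s:hit}, and verify Proposition~\ref{p:examples} in Section~\ref{s:examples}. Section~\ref{s:discuss} contains open problems.

\section{Preliminaries}\label{s:prelim}

Until the end of Section~\ref{s:hit}, $G=(V,E)$ is a connected $L$-routable graph of degree $d$ on $N$ vertices, and we assume without loss of generality that $L\ge3$ is an integer. Asymptotics are as $d\to\infty$. Implied constants may depend on $L$ and on other fixed parameters, but never on $G$ or on the position in $G$, and $\tO$ hides a power of $\log d$. Inequalities between functions are pointwise. We identify spanning subgraphs with their edge sets. We fix a prime $m\in[d^{1/10},2d^{1/10}]$ and set
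\[
r=\log^3 d,\qquad \rho=d^{-1/(250L)},\qquad \sigma=\rho^{1/(20L)}.
\]
A vertex set is \emph{$K$-scattered} if it has at most $K$ vertices in every ball of radius $\log d$.

\subsection{Probabilistic tools}
We use the inequalities of Chernoff, Bernstein and McDiarmid~\cite{McD}. The last says that if changing the $i$th of several independent variables changes a function by at most $c_i$, then the function deviates from its mean by $s$ or more with probability at most $2\exp(-2s^2/\sum c_i^2)$. We will usually bound $\sum c_i^2$ by $(\max c_i)\sum c_i$.

Consider finitely many events determined by independent variables, where the event $A$ depends on $n(A)$ of them. We call the family \emph{negligible} if there are numbers $x_A\le1/2$ such that
\[
\PP(A)\le x_A^2,\qquad \log(1/x_A)\ge n(A)\,d^{-O(1)},
\]
and, for each variable, the sum of $x_A$ over the events depending on it is $d^{-\omega(1)}$. A union of $d^{O(1)}$ negligible families is negligible. A family is also negligible if each event has probability $d^{-\omega(1)}$ and depends on $d^{O(1)}$ variables, and each variable affects $d^{O(1)}$ events. Outside Section~\ref{s:cuts}, the events we introduce are always of this simple kind.

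\begin{lemma}\label{l:lll}
With positive probability, no event of a negligible family occurs.
\end{lemma}
\begin{proof}
The product of $1-x_{A'}$ over the events $A'$ sharing a variable with $A$ is at least $\exp(-n(A)d^{-\omega(1)})\ge x_A$. So the general Lov\'asz local lemma~\cite{AS} applies.
\end{proof}

\subsection{Auxiliary lemmas}
In a graph of maximum degree $\Delta$, at most $(e\Delta)^j$ connected sets of size $j$ contain a given vertex~\cite{BFM}. We also need the theorems of Ore and K\"onig, in the following combined form.

\begin{lemma}[see~\cite{LP}]\label{l:ore}
A bipartite graph with classes $U,U'$ of equal size contains $k$ edge-disjoint perfect matchings provided that $e(S,U'\setminus S')\ge k(|S|-|S'|)$ for all $S\subseteq U$ and $S'\subseteq U'$.
\end{lemma}

\section{Routes and typical subgraphs}\label{s:routes}

\subsection{Routes}
Let $W=v_0\dots v_\ell$ be a walk with $1\le\ell\le10L$. Choose independent uniform neighbours $z_i$ of $v_i$ and then, independently for each $i\in[\ell]$, a bypass of $z_{i-1}v_{i-1}v_iz_i$. The concatenation of these bypasses is the \emph{core}. Attaching $v_0$ and $v_\ell$ to its ends gives the \emph{route} $\RR(W)$, whose length has the parity of $\ell$ and lies between $\ell+2$ and $L\ell+2$. The route is \emph{proper} if it is a path or, when $v_0=v_\ell$, a cycle.

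By (R1), a given vertex lies on the core with probability $O(1/d)$. Moreover the route is proper with probability $1-O(1/d)$. Indeed, with this probability the $z_i$ are distinct and lie outside $W$, in which case each bypass is a path, and (R1) can be applied to the bypasses one after another.

To keep track of congestion we use non-negative matrices indexed by $E\times E$, which we call \emph{kernels}. Let
\[
\theta(e,f)=d^{-2}\sum\PP(f\in R_W),
\]
where the sum is over the walks $W$ of length three with middle edge $e$. Let $\kS(e,f)=1/d$ if $e\cap f\ne\emptyset$, and let $\kA(e,f)=d^{-2}$ if an end of $e$ is adjacent to an end of $f$, all other entries being zero. With $\kI$ the identity, put
\[
\kD=\kA+\theta+\theta^{\intercal},\qquad \kT=\kI+\kS+\kD,\qquad \kD_j=\kD\kT^j .
\]
By (R2) and (R3), the symmetric kernels $\kD$ and $\kT$ have row sums $O(1)$, and the entries of $\kD$ are $O(d^{-2})$. A kernel is \emph{diffuse} if its entries are $O(d^{-2})$, its row sums are $\tO(1)$, and it vanishes on pairs of edges which are more than a bounded distance apart. If $\Lambda$ is diffuse then so is $\Lambda\kT$. In particular each $\kD_j$ is diffuse.

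For a vertex set $Z$ let $\nu_Z(e)=|e\cap Z|/d$. For a family $\mathcal W$ of walks let $\nu_{\mathcal W}(e)$ be the number of times they traverse $e$. If $Z$ is the vertex set of $\mathcal W$, then $\nu_Z\le2\kS\nu_{\mathcal W}$. Directly from the definitions,
\begin{gather}
\PP(f\in\text{core})\le\sum_{e\in W}\theta(e,f)=O(d^{-2}),\qquad
\PP(f\in\RR(W))\le2\sum_{e\in W}\kT(e,f),\label{e:use}\\
\PP(\text{the core meets }Z)\le d\sum_{e\in W}(\kD\nu_Z)(e).\label{e:hit}
\end{gather}
The core starts at a uniform neighbour of $v_0$. So~\eqref{e:hit} also shows that if $\kD\nu_Z\le\lambda/d$, then every vertex has at most $\lambda d$ neighbours in $Z$.

\subsection{Weights}
An \emph{arc} is an ordered pair of adjacent vertices, and a \emph{weight} is a real function on the arcs of $G$. In a kernel, an arc stands for its underlying edge. Let $V^+$ and $V^-$ be two copies of $V$. The \emph{boundary} of a weight $\xi$ is given by
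\[
\partial\xi(u^+)=\sum_v\xi(u,v),\qquad \partial\xi(v^-)=\sum_u\xi(u,v).
\]
For a walk $Q=u_0\dots u_\ell$ of odd length, let $[Q]$ be the weight
\[
[Q]=\one_{(u_0,u_1)}-\one_{(u_2,u_1)}+\one_{(u_2,u_3)}-\dots+\one_{(u_{\ell-1},u_\ell)},
\]
which has the same boundary as a single arc from $u_0$ to $u_\ell$. Let $[Q]^\circ$ be the same sum without its first and last terms.

For an arc $e$ put $\Psi_e=\EE[\RR(e)]^\circ$, so that $|\Psi_e(f)|\le L\,\kD(f,e)$, and put $\Psi\xi=\sum_e\xi(e)\Psi_e$. The first and last steps of a route are uniform. Hence, by considering $\sum_e\xi(e)\EE[\RR(e)]$, we see that
\begin{equation}\label{e:smooth}
\xi\text{ has the same boundary as some }\tilde\xi\text{ with }|\tilde\xi|\le\frac{2\max|\partial\xi|}{d}+|\Psi\xi|.
\end{equation}

\begin{lemma}\label{l:conc}
Let $\Lambda$ be diffuse and $f\in E$. Each of the following conclusions fails with probability at most $\exp(-d^{\Omega(1)})$.
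\begin{enumerate}[$(i)$]
\item Let $\nu$ be a sum of independent random non-negative functions on $E$, each of total mass $O(1)$. If $(\Lambda\,\EE\nu)(f)\le\mu$ and $\mu\ge d^{-3/2}$, then $(\Lambda\nu)(f)\le2\mu$.
\item Let $\bm w$ be a random weight with values in $[0,d^{-4/5}]$, determined by independent variables. Suppose that each arc is affected by at most two variables, and that the arcs affected by any one variable are covered by two vertices. If $|\psi(e)|\le d^{1/20}\Lambda(f,e)$ for all $e$, then $\sum_e\psi(e)\bm w(e)$ is within $d^{-6/5}$ of its mean.
\item A sum of at most $d$ independent terms in $[0,d^{-4/5}]$ is within $d^{-1/5}$ of its mean.
\end{enumerate}
\end{lemma}
\begin{proof}
In $(i)$ each summand contributes $O(d^{-2})$, and we apply Chernoff's bound. For the other parts we apply McDiarmid's inequality. In $(ii)$ we have $\max c_i=O(d^{-7/4})$ and $\sum c_i=\tO(d^{-3/4})$, and in $(iii)$ we have $\sum c_i^2\le d^{-3/5}$.
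\end{proof}

\subsection{Typical subgraphs}
\begin{definition}
A spanning subgraph $H$ of $G$ is \emph{$(p,\eps)$-typical} if the following hold.
\begin{enumerate}[(T1)]
\item Every vertex has degree within $\eps d$ of $pd$.
\item For every walk $W=v_0\dots v_\ell$ with $1\le\ell\le10L$ and all $A\subseteq N_G(v_0)$ and $A'\subseteq N_G(v_\ell)$, the probability that $\RR(W)$ is proper and has a core which lies in $H$ and runs from $A$ to $A'$ is at least $p^{10L^2}|A||A'|d^{-2}-\eps$.
\item $|\Psi(\one_H-p)|\le\eps$, where $\one_H$ is the indicator of the arcs of $H$.
\end{enumerate}
\end{definition}

We simply call $H$ \emph{typical} if $p$ is at least a positive constant and $\eps$ is sufficiently small in terms of this constant and $L$. Taking $A$ and $A'$ to be neighbourhoods in $H$, we then have
\begin{equation}\label{e:beta}
\PP(\RR(W)\text{ is proper and lies in }H)\ge\tfrac12p^{10L^2+2}.
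\end{equation}
For any fixed $\eps>0$, the graph $G$ itself is $(1,\eps)$-typical when $d$ is large.

\begin{lemma}\label{l:stable}
Let $\eps>0$ and $0<\lambda<1$ be fixed, and let $H$ satisfy \textup{(T2)} and \textup{(T3)}.
\begin{enumerate}[$(i)$]
\item If $\kD\one_{H\triangle H'}=o(1)$, then $H'$ satisfies \textup{(T2)} and \textup{(T3)} with $\eps+o(1)$ in place of $\eps$.
\item If $H$ is $(p,\eps)$-typical, then it is the edge-disjoint union of a $(\lambda p,2\eps)$-typical graph and a $((1-\lambda)p,2\eps)$-typical graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(i)$ follows from~\eqref{e:use} and the bound on $\Psi_e$. For $(ii)$, put each edge in the first graph independently with probability $\lambda$. All the required inequalities hold in expectation with error at most $\eps$. A degree is off by a further $\eps d$ with probability $e^{-\Omega(d)}$. The quantities in (T2) and (T3) have $\max c_i=O(d^{-2})$ and $\sum c_i=O(1)$, so each is off by a further $\eps$ with probability $e^{-\Omega(d^2)}$. This allows a union bound over $A$ and $A'$ for each walk, after which Lemma~\ref{l:lll} applies.
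\end{proof}

A percolated graph has vertices of unusual degree, but becomes typical once we alter the edges at these vertices.

\begin{lemma}\label{l:random}
For all $C,p_0,\eps>0$ there are $c,K>0$ such that the following holds. Let $p\in[p_0,1)$ and $q=1-p$, and suppose that $Nq^{Cd}\le1$. Let $B$ be the set of vertices whose degree in $G_p$ differs from $pd$ by more than $\eps d/2$. Then with probability $1-o(1/d)$ the set $B$ is $K$-scattered, and some $(p,\eps)$-typical graph agrees with $G_p$ on all edges which do not meet $B$. Moreover, conditionally on the states of any $O(1)$ edges, a given vertex lies in $B$ with probability at most $q^{cd}$.
\end{lemma}
\begin{proof}
If $v\in B$, then the number of absent edges among the unconditioned edges at $v$ deviates from its mean by at least $\eps d/3$. If $q$ is below a small constant $q_0(\eps)$, this requires $\eps d/3$ absent edges, and so has probability at most $2^dq^{\eps d/3}\le q^{\eps d/6}$. Otherwise it has probability $e^{-\Omega(d)}$ by Chernoff's bound. This proves the last statement. After conditioning on the edges between them, $K$ given vertices lie in $B$ independently. So $B$ fails to be $K$-scattered with probability at most $Nd^{O(\log d)}q^{cKd}$, which is $o(1/d)$ if $cK\ge C+1$.

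Next, (T2) and (T3) consist of at most $N4^dd^{O(1)}$ inequalities, each of which holds in expectation with error $O(1/d)$. Each concerns a function of $d^{O(1)}$ edges with $\max c_i=O(d^{-2})$ and $\sum c_i=O(1)$. We claim that, for any fixed $C'$, such a function is within $\eps/4$ of its mean except with probability $q^{C'd}$. If $q\ge e^{-\sqrt d}$, this follows from McDiarmid's inequality. Otherwise, the probability that at least $2C'd$ of the relevant edges are absent is at most $(d^{O(1)}q)^{2C'd}\le q^{C'd}$. When fewer are absent, both the function and its mean are within $o(1)$ of the value taken when no edge is absent. This proves the claim. Taking $C'$ large, we see that with probability $1-o(1/d)$ the graph $G_p$ satisfies (T2) and (T3) with $\eps/2$.

Finally, add or delete edges between $B$ and $V\setminus B$ so that each vertex of $B$ has degree $pd+O(1)$. Every other degree changes by at most $K$. Within a bounded distance of any edge we have changed $O(d)$ edges, so Lemma~\ref{l:stable}$(i)$ applies.
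\end{proof}

\section{The sparsification lemma}\label{s:cuts}

Let $Q$ be a multigraph whose edges $g$ are oriented and have weights $y(g)\in[d^{-O(1)},1/r]$. We call $(Q,y)$ \emph{locally connected} if each edge $e$ is assigned a randomly chosen walk $\gamma_e$ of length $O(1)$ from its tail to its head, ignoring orientations, such that the following hold.
\begin{itemize}
\item $\PP(g\in\gamma_e)=O(y(g))$ for all edges $e$ and $g$.
\item Let the \emph{range} of $e$ consist of $e$ and the edges which $\gamma_e$ can use. Then each range has size $d^{O(1)}$, and each edge lies in $d^{O(1)}$ ranges.
\end{itemize}
A \emph{sample} of $(Q,y)$ is a random set of edges containing each $g$ with probability $ry(g)$. We require that the choices are made by independent variables, each of which governs at most two edges and never chooses both. For $S\subseteq V(Q)$, write $y^+(S)$ and $y^-(S)$ for the total weights of the edges leaving and entering $S$.

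\begin{lemma}[Sparsification lemma]\label{l:sparse}
Let $(Q,y)$ be locally connected. Outside a negligible family of events, a sample contains, for every $S\subseteq V(Q)$, at least
\[
ry^+(S)-\frac{r}{\log^{1/4}d}\bigl(y^+(S)+y^-(S)\bigr)
\]
edges leaving $S$.
\end{lemma}
\begin{proof}
Call two edges \emph{close} if they lie in a common range. Each edge is close to at most $\Delta=d^{O(1)}$ edges. For $S\subseteq V(Q)$, let $\nabla_S(g)$ be $1$ if $g$ leaves $S$, $-1$ if $g$ enters $S$, and $0$ otherwise. Split the support of $\nabla_S$ into connected components with respect to closeness. A \emph{block} is the restriction $\phi$ of some $\nabla_S$ to one such component, extended by zero. Its \emph{mass} is $\|\phi\|=\sum_gy(g)|\phi(g)|$.

Let $a(e,g)$ be the expected signed number of times $\gamma_e$ traverses $g$. Then $|a(e,g)|=O(y(g))$ and $\sum_g|a(e,g)|=O(1)$. Summing along $\gamma_e$ gives $\nabla_S(e)=\sum_ga(e,g)\nabla_S(g)$. Each range meets at most one block of $\nabla_S$, so every block satisfies
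\begin{equation}\label{e:identity}
\phi(e)=\sum_ga(e,g)\phi(g)\qquad\text{for all edges }e.
\end{equation}
Taking $e$ in the support of $\phi$ shows that every block has mass at least some constant $\mu_0>0$.

\begin{claim*}
For $\mu\ge\mu_0$, at most $\exp(O(\mu\log^2d))$ blocks of mass at most $\mu$ are non-zero on a given edge $e_0$.
\end{claim*}
\begin{proof}[Proof of claim]
Fix such a block $\phi$, and let $s=C\log d$ for a large constant $C$. Form a set $F$ by taking each edge $g$ of the support of $\phi$ independently with probability $sy(g)$, and put
\[
\hat\phi(e)=\sum_{g\in F}\frac{a(e,g)\phi(g)}{sy(g)}.
\]
By~\eqref{e:identity}, this has mean $\phi(e)$. Its terms are $O(1/s)$ and its variance is $O(1/s)$. Call $e$ an \emph{error} if $|\hat\phi(e)-\phi(e)|\ge1/2$. By Bernstein's inequality this has probability $e^{-\Omega(s)}$. It can only happen to the at most $\mu d^{O(1)}$ edges which are close to the support of $\phi$. So if $C$ is large, the expected number of errors is at most $\mu$. We may therefore fix $F$ so that the set $F'$, consisting of $F$, the errors and $e_0$, has size $O(\mu\log d)$.

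For each edge of $F'$, record the value of $\phi$ and whether the edge lies in $F$. This record determines $\hat\phi$, and hence determines $\phi$, by rounding outside $F'$. Now every edge in the support of $\phi$ is close to an edge of $F'$, since it is either an error or has $\hat\phi\ne0$. Also every edge of $F'$ is close to the support, which is connected. Thus $F'$ is connected in the third power of the closeness graph, and contains $e_0$. The number of possible records is therefore $(6e\Delta^3)^{O(\mu\log d)}$.
\end{proof}

For each block $\phi$, let $A_\phi$ be the event that the number of sampled edges with $\phi=1$ falls short of its mean by more than $r\|\phi\|/\log^{1/4}d$. This number is a sum of independent indicators and has mean at most $r\|\phi\|$. So Chernoff's bound gives $\PP(A_\phi)\le x_\phi^2$, where
\[
x_\phi=\exp\b(-\tfrac14\|\phi\|\log^{5/2}d\,\bigr.).
\]
The event $A_\phi$ depends on at most $\|\phi\|d^{O(1)}$ variables. Grouping blocks according to $\lceil\|\phi\|/\mu_0\rceil$ and using the claim, we see that the sum of $x_\phi$ over the blocks which are non-zero on a given edge is $d^{-\omega(1)}$. So these events form a negligible family. If none of them occurs, the result follows by summing over the blocks of $\nabla_S$.
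\end{proof}

\section{Fractional matchings}\label{s:frac}

For $U^+,U^-\subseteq V$, a \emph{fractional matching from $U^+$ to $U^-$} is a non-negative weight whose boundary is $1$ at $u^+$ for $u\in U^+$ and at $v^-$ for $v\in U^-$, and is $0$ elsewhere. If its values are $0$ and $1$, we call it a \emph{perfect matching} from $U^+$ to $U^-$. We will repeatedly construct an approximate fractional matching and then make it exact by moving weight along routes.

\begin{definition}
A pair $(Y^+,Y^-)$ of vertex sets is a \emph{$\kappa$-frame} in $H$ if the following hold.
\begin{enumerate}[(F1)]
\item Every vertex has at least $\kappa d$ neighbours in $H$ in each of $Y^+$ and $Y^-$.
\item For every walk $W$ of length three, with probability at least $\kappa$ the route $\RR(W)$ lies in $H$ and the vertices of its core lie alternately in $Y^+$ and $Y^-$, starting with $Y^+$.
\end{enumerate}
\end{definition}

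Given a frame and an arc $e=(u,v)$ of $G$, choose uniform vertices $a\in N_H(u)\cap Y^-$ and $b\in N_H(v)\cap Y^+$. Then choose the route $\RR(auvb)$, conditioned on the event in (F2). We call this the \emph{frame route} of $e$. Attaching $u$ and $v$ to its ends gives a walk $Q_e$ of odd length. For a weight $\xi$, put $\xi^*=\sum_e\xi(e)\EE[Q_e]$.

\begin{lemma}\label{l:correct}
We have $\partial\xi^*=\partial\xi$ and $\xi^*=\Sigma\xi+\Phi\xi$, where $\Sigma$ and $\Phi$ are linear maps with the following properties.
\begin{enumerate}[$(i)$]
\item For all $u$ and $v$, the weight $\Sigma\xi$ shares $\partial\xi(u^+)$ equally among the arcs of $H$ from $u$ to $Y^-$, and shares $\partial\xi(v^-)$ equally among the arcs of $H$ from $Y^+$ to $v$.
\item The weight $\Phi\xi$ is supported on the arcs of $H$ from $Y^+$ to $Y^-$, and the coefficient of $\xi(e)$ in $(\Phi\xi)(f)$ has absolute value $O(\kappa^{-3})\kD_1(f,e)$.
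\end{enumerate}
Moreover, the frame route of $e$ uses an edge $f$ with probability $O(\kappa^{-3})\kD_1(f,e)$.
\end{lemma}
\begin{proof}
The first and last terms of the $[Q_e]$ give $\Sigma\xi$, and the other terms give $\Phi\xi$. So only the last statement needs proof. The law of the frame route is at most $\kappa^{-3}$ times the law of the unconditioned route $\RR(auvb)$, where $a$ and $b$ are uniform neighbours of $u$ and $v$ in $G$. For the latter route, the first and last edges each equal $f$ with probability at most $2\kA(e,f)$, and the core contains $f$ with probability at most $((\kI+2\kS)\theta)(e,f)$. The total is at most $4(\kT\kD)(e,f)=4\kD_1(f,e)$.
\end{proof}

\begin{lemma}\label{l:exact}
Let $p\ge p_0$, and let $\eps$ be sufficiently small in terms of $L$, $p_0$ and $\eta>0$. If $H$ is $(p,\eps)$-typical, then there is a fractional matching $\bm x$ from $V$ to $V$, supported on $H$, with $|\bm x-\frac1{pd}|\le\frac{\eta}{pd}$ on every arc of $H$.
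\end{lemma}
\begin{proof}
Let $\xi=\frac1d-\frac1{pd}\one_H$. By (T1), (T3) and~\eqref{e:smooth}, it has the same boundary as some $\tilde\xi$ with $|\tilde\xi|\le3\eps/(pd)$. By~\eqref{e:beta}, the pair $(V,V)$ is a $\frac12p^{10L^2+2}$-frame. Lemma~\ref{l:correct} gives $|\tilde\xi^*|\le C\eps/d$, where $C$ depends only on $L$ and $p_0$. So we may take $\bm x=\frac1{pd}\one_H+\tilde\xi^*$.
\end{proof}

Sparse random sets also form frames.

\begin{lemma}\label{l:frame}
Let $H$ be typical, let $\lambda\ge\rho$, and let $Z_0$ be $O(1)$-scattered. Let $Y^+$ and $Y^-$ be random sets determined by independent variables, where each variable affects at most two vertices and each vertex is affected by at most two variables. Suppose that any $j$ distinct vertices outside $Z_0$, each given a sign, all lie in the corresponding sets with probability at least $\lambda^j$. Then, outside a negligible family of events, $(Y^+,Y^-)$ is an $\Omega(\lambda^{3L+1})$-frame in $H$.
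\end{lemma}
\begin{proof}
The core in (F2) has at most $3L+1$ vertices, and meets $Z_0$ with probability $O(1/d)$. So, by~\eqref{e:beta}, the probability in (F2) has expectation $\Omega(\lambda^{3L+1})$. The same is true of the numbers of neighbours in (F1), divided by $d$. In both cases $\max c_i=O(1/d)$ and $\sum c_i=O(1)$. Each quantity is therefore at least half its mean except with probability $\exp(-\Omega(\lambda^{6L+2}d))=\exp(-d^{\Omega(1)})$.
\end{proof}

Note that such a frame has $\kappa^{-3}=O(\lambda^{-10L})=O(d^{1/25})$. Frames also supply the walks needed for sparsification. In the next lemma we view a weight as a weighted bipartite graph on $V^+\cup V^-$, whose edges are the arcs in its support.

\begin{lemma}\label{l:round}
Let $\bm y$ be a fractional matching from $U^+$ to $U^-$ whose non-zero values lie in $[d^{-9/8},d^{-3/4}]$. Let $(Y^+,Y^-)$ be a $\kappa$-frame in $H$ with $Y^\pm\subseteq U^\pm$ and $\kappa^{-3}\le d^{1/20}$. Suppose that $\bm y>0$ on all arcs of $H$ from $U^+$ to $Y^-$ and from $Y^+$ to $U^-$. Then, outside a negligible family of events, a sample of $\bm y$ contains $(1-o(1))r$ disjoint perfect matchings from $U^+$ to $U^-$.
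\end{lemma}
\begin{proof}
We first check local connectivity. Given an arc $e=(u,v)$ in the support of $\bm y$, choose $v'$ with probability $\bm y(u,v')$ and $u'$ with probability $\bm y(u',v)$. Choose frame routes for the three arcs $(u,v')$, $(u,v)$ and $(u',v)$. Use the same neighbour of $u$ for the first two and the same neighbour of $v$ for the last two. These routes join up into a walk from a neighbour $b\in Y^+$ of $v'$ to a neighbour $a\in Y^-$ of $u'$. Let $\gamma_e$ be the walk
\[
u^+,\ v'^-,\ b^+,\ \dots,\ a^-,\ u'^+,\ v^- .
\]
Its first and last steps each use an arc $g$ with probability at most $\bm y(g)$. The second and penultimate steps use $g$ with probability at most $d^{-3/4}/(\kappa d)$, and the frame routes do so with probability $O(\kappa^{-3}d^{-2})$. Both of these bounds are less than $d^{-9/8}$. The walk stays within a bounded distance of $e$ in $G$. So Lemma~\ref{l:sparse} applies.

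Let $S\subseteq U^+$ and $S'\subseteq U^-$. Let $\alpha$ be the weight of the arcs from $S$ to $U^-\setminus S'$, and let $\beta$ be that of the arcs from $U^+\setminus S$ to $S'$. Then $|S|-|S'|=\alpha-\beta$. If this is positive, the sample has at least $r\alpha-o(r)(\alpha+\beta)\ge(1-o(1))r(|S|-|S'|)$ arcs from $S$ to $U^-\setminus S'$. Now apply Lemma~\ref{l:ore}.
\end{proof}

\section{A network of switches}\label{s:network}

Our cycles will have to visit the vertices of unusual degree along specified edges. Let $B$ be an $O(1)$-scattered set. A \emph{prescription} on $B$ is a family of vertex-disjoint paths in $G$, of one of two kinds.
\begin{itemize}
\item In the first kind there is a path $b'bb''$ for each $b\in B$. A cycle \emph{obeys} the prescription if it is a Hamilton cycle of $G$ containing all these paths.
\item In the second kind there is an edge $bb'$ for each $b\in B$. A cycle \emph{obeys} the prescription if its vertices are exactly those not covered by these edges.
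\end{itemize}

Throughout this section we fix a typical graph $H$, a prescription, and a diffuse kernel $\Lambda\ge\kD$.

\begin{lemma}\label{l:network}
There is a family $\mathcal N$ of vertex-disjoint directed paths, each with at least three vertices, and a set $P^*$ of edges, with the following properties.
\begin{enumerate}[$(i)$]
\item If the prescription is of the first kind, then each prescribed path is a subpath of a member of $\mathcal N$. If it is of the second kind, then $\mathcal N$ avoids its vertices.
\item The set $P^*$ consists of the prescribed edges and some edges of $H$ between vertices of $\mathcal N$. It contains all edges of $\mathcal N$, and $\Lambda\kT\one_{P^*}=\tO(\rho/d)$.
\item There is an $\Omega(\rho^{3L+1})$-frame $(X^+,X^-)$ in $H$ such that $X^+$ consists of last vertices, and $X^-$ of first vertices, of paths in $\mathcal N$.
\item Suppose that some vertex-disjoint cycles together contain all paths of $\mathcal N$, and that each contains at least one. Then they can be merged into one cycle on the same vertex set, by adding and removing non-prescribed edges of $P^*$.
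\end{enumerate}
\end{lemma}

For $0\le j\le3$, call a non-negative function $\nu$ on $E$ \emph{$j$-light} if $\Lambda\kT^j\nu=\tO(\rho/d)$. A vertex set $Z$, or a family of walks $\mathcal W$, is $j$-light if $\nu_Z$, respectively $\nu_{\mathcal W}$, is. The constant function $\rho/d$ and all $O(1)$-scattered sets are $3$-light. If $\nu$ is $j$-light, then $\nu$ and $\kT\nu$ are $(j-1)$-light. In particular, the vertex set of a $j$-light family of walks is $(j-1)$-light.

We first show that a light family of walks can be routed disjointly.

\begin{lemma}\label{l:disjoint}
Let $j\in\{1,2\}$. Let $\mathcal W$ be a $(j+1)$-light family of walks with lengths between $1$ and $10L$, and let $Z$ be a $0$-light set containing their ends. Then each $W\in\mathcal W$ can be given a proper route in $H$ so that the cores are pairwise disjoint and avoid $Z$, and the family of routes is $j$-light.
\end{lemma}
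\begin{proof}
For each $W\in\mathcal W$ take $\lceil r\rceil$ independent copies of $\RR(W)$, its \emph{candidates}. Let $\nu$ count the traversals of edges by all candidates. By~\eqref{e:use} we have $\EE\nu=O(r)\kT\nu_{\mathcal W}$, which is $j$-light. By Lemma~\ref{l:conc}$(i)$, the bound $(\Lambda\kT^j\nu)(f)=\tO(\rho/d)$ fails at a given $f$ with probability $d^{-\omega(1)}$.

Now fix $W$, and expose the candidates of all other walks. Let $Z'$ be their vertex set. The same estimate shows that, except with probability $d^{-\omega(1)}$, we have $\kD\nu_{Z'}=\tO(\rho/d)$ on the edges of $W$. In that case~\eqref{e:hit} and~\eqref{e:beta} show that each candidate of $W$, independently and with probability $\Omega(1)$, is proper, lies in $H$ and has a core avoiding $Z\cup Z'$. So $W$ has such a candidate except with probability $d^{-\omega(1)}$.

Since $\Lambda(e,e)\ge d^{-2}$, only $d^{O(1)}$ walks of $\mathcal W$ use any one edge. So the failures above form a negligible family, and the result follows from Lemma~\ref{l:lll}.
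\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:network}]
Let $Z_0$ be the set of vertices of the prescription. Independently put each vertex outside $Z_0$ in $X^+$ with probability $\rho$, in $X^-$ with probability $\rho$, and otherwise in neither. Let $X$ consist of $X^+\cup X^-$ and, for a prescription of the first kind, the vertices $b''$. By Lemmas~\ref{l:frame} and~\ref{l:conc}$(i)$, Chernoff's bound and Lemma~\ref{l:lll}, we can fix an outcome in which $(X^+,X^-)$ is an $\Omega(\rho^{3L+1})$-frame, $X$ is $3$-light, and every vertex has $\Theta(\rho d)$ neighbours in $X$ in $G$.

\emph{A light tree.} Let $Q$ be the multigraph on $X$ with an edge from $x$ to $x'$ for each walk of length three from $x$ to $x'$ in $G$. Give every edge the weight $1/(\rho d^3)$. Since $G$ is connected and every vertex has a neighbour in $X$, the multigraph $Q$ is connected.

It is also locally connected. Given an edge $W$ of $Q$ from $x$ to $x'$, let $u_0\dots u_\ell$ be the core of $\RR(W)$, so that $\ell\ge3$. Put $x_0=x$ and $x_\ell=x'$, and for $0<i<\ell$ let $x_i$ be an independent uniform neighbour of $u_i$ in $X$. The walks $x_{i-1}u_{i-1}u_ix_i$ are the edges of a walk from $x$ to $x'$ in $Q$, and each has at least one random end. By~\eqref{e:use}, a given edge of $Q$ is used with probability $O(d^{-2}/(\rho d))$, as required.

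Take a sample of $Q$. An edge $e$ of $G$ is the middle edge of $O(\rho^2d^2)$ edges of $Q$, and is the first or last edge of $O(\rho d^2|e\cap X|)$. So the expected number of traversals of $e$ by sampled walks is $O(r)(\rho/d+\nu_X(e))$, which is a $3$-light function. By Lemmas~\ref{l:sparse}, \ref{l:conc}$(i)$ and~\ref{l:lll}, some sample is $3$-light and meets every cut of $Q$. Choose a rooted spanning tree of $Q$ inside it. For each non-root $x\in X$, let $W_x$ be the corresponding walk from $x$ to its parent.

\emph{Switches.} For each non-root $x$, consider the closed walk of length four which goes back and forth along the first edge of $W_x$. Apply Lemma~\ref{l:disjoint} to these walks with $Z=X\cup Z_0$. We obtain a $2$-light family of disjoint even cycles in $H$, of the form
\[
C_x=x\,a_1\dots a_k\,z_x\,a'_k\dots a'_1\,x,\qquad\text{where }2\le k\le2L\text{ depends on }x.
\]
Shortly we will find \emph{rungs}: for each $1\le i<k$, a path from $a_i$ to $a_i'$, with all these paths having new and disjoint inner vertices.

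Given the rungs, let $R_x$ be the path which starts with the edge $xa_1$, crosses the first rung, takes the edge $a_1'a_2'$, crosses the second rung, and continues to zigzag until it reaches a vertex $c_x\in\{a_k,a_k'\}$. Let $c_x'$ be the other vertex of this pair. The zigzag $R_x'$ which starts with the edge $xa_1'$ has the same inner vertices as $R_x$, and ends at $c'_x$. So if $R_x$ and the edge $c_x'z_x$ lie on two disjoint cycles, then replacing them by $R_x'$ and the edge $c_xz_x$ merges these cycles into one on the same vertex set. We call this \emph{switching at $x$}. For the root $x$, let $R_x$ be the one-vertex path and put $c_x=x$.

\emph{The paths.} Let $x\in X$ have children $x_1,\dots,x_s$. The path $P_x$ will follow $R_x$ to $c_x$, and then traverse the edges $c'_{x_1}z_{x_1},\dots,c'_{x_s}z_{x_s}$ in this order. To complete it we need \emph{connectors} from $c_x$ to $c'_{x_1}$ and from $z_{x_i}$ to $c'_{x_{i+1}}$.

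The two ends of each required rung or connector are joined by a walk of length at most $10L$ along the cycles $C_x$ and the walks $W_x$, in such a way that each of these is used $O(1)$ times. These walks therefore form a $2$-light family. Apply Lemma~\ref{l:disjoint} again, now with $Z$ consisting of $X\cup Z_0$ and the vertices of all the cycles $C_x$. This provides all rungs and connectors, and they form a $1$-light family.

If $x=b''$, extend $P_x$ at its start by the prescribed path. Direct $P_x$ away from $x$ if $x\in X^-$, towards $x$ if $x\in X^+$, and arbitrarily otherwise. Let $\mathcal N=\{P_x:x\in X\}$. Let $P^*$ consist of the prescribed edges and the edges of all cycles $C_x$, rungs and connectors. The root has a child, so every $P_x$ has at least three vertices. Properties $(i)$--$(iii)$ hold by construction.

For $(iv)$, go through the non-root vertices $x$, and switch at $x$ whenever $R_x$ and $c'_xz_x$ currently lie on different cycles. Different switches involve disjoint sets of vertices, and vertices on a common cycle stay on a common cycle. At the end, the vertices of each $P_x$ lie on the same cycle as those of the path of its parent. Hence only one cycle remains.
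\end{proof}

\section{Packing Hamilton cycles}\label{s:pack}

Let $M$ be a $2$-factor of $G$ whose cycles have been directed. We call $M$ \emph{spread} if there is a set $M_0\subseteq M$ of arcs which meets every cycle of $M$ and has the following properties.
\begin{enumerate}[(S1)]
\item $\kD_2\one_M=\tO(1/d)$ and $\kD_2\one_{M_0}=\tO(\rho/d)$.
\item Let $J$ be the set of edges of $G$ whose ends are joined by a path of length at most $\sigma^{-2}$ in $M\setminus M_0$. Then $\kD\one_J=O(\rho)$.
\end{enumerate}
The packing theorem will follow from two lemmas.

\begin{lemma}\label{l:factors}
Let $p\ge p_0$, and let $\eps$ be sufficiently small in terms of $L$, $p_0$ and $\eta>0$. Then every $(p,\eps)$-typical graph contains $(1-\eta)pd/2$ edge-disjoint spread $2$-factors.
\end{lemma}

\begin{lemma}\label{l:merge}
Let $H$ be typical, and let $M$ be a spread $2$-factor which is edge-disjoint from $H$. Then every prescription is obeyed by a cycle $C$ whose non-prescribed edges lie in $H\cup M$, and which satisfies $\kD\one_{C\triangle M}=\tO(\sigma/d)$.
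\end{lemma}

\begin{theorem}\label{t:pack}
For all $p_0,\eta>0$ there is $\eps>0$ such that the following holds for every fixed $K$ and all large $d$. Let $H$ be $(p,\eps)$-typical with $p\ge p_0$, and let $B$ be $K$-scattered. Suppose that we are given $n\le(1-\eta)pd/2$ edge-disjoint prescriptions on $B$, all except possibly the last being of the first kind. Then they are obeyed by edge-disjoint cycles $C_1,\dots,C_n$ all of whose edges either meet $B$ or lie in $H$.
\end{theorem}
\begin{proof}[Proof assuming Lemmas~\ref{l:factors} and~\ref{l:merge}]
Use Lemma~\ref{l:stable}$(ii)$ to split off an $(\eta p/2,2\eps)$-typical graph $H_0$. By Lemma~\ref{l:factors}, the rest of $H$ contains edge-disjoint spread $2$-factors $M_1,\dots,M_n$.

For $i=1,\dots,n$, apply Lemma~\ref{l:merge} to $H_{i-1}$, $M_i$ and the $i$th prescription to obtain $C_i$. If $i<n$, let $H_i$ agree with $H_0$ on the edges which meet $B$, and with $(H_{i-1}\cup M_i)\setminus C_i$ on all other edges. Then $H_i$ is edge-disjoint from the later $2$-factors. The cycles are edge-disjoint, since their edges which meet $B$ are prescribed.

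It remains to check that $H_i$ is typical, with parameters that do not depend on $i$. Degrees in $B$ do not change. At a vertex $v\notin B$, the degree changes at step $j$ by the number of edges of $C_j$ from $v$ to $B$, minus the number of edges of $M_j$ from $v$ to $B$. So the total change is at most $K$ in absolute value. Also $\kD\one_{H_i\triangle H_0}\le\sum_{j\le i}\kD\one_{C_j\triangle M_j}=\tO(\sigma)=o(1)$. By Lemma~\ref{l:stable}$(i)$, the graph $H_i$ is $(\eta p/2,3\eps)$-typical.
\end{proof}

Theorem~\ref{t:det} is the special case $H=G$ and $B=\emptyset$. We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{l:factors}]
Let $H$ be the given graph, and let $\bm x$ come from Lemma~\ref{l:exact} applied with $\eta/2$. We use the frame $(V,V)$. Give each vertex an independent uniform \emph{height} $h(v)\in\mathbb Z_m$. For $j\in\mathbb Z_m$, let $E_j$ be the set of arcs $(u,v)$ of $G$ with $h(v)-h(u)=j$, and let $E_j^0$ consist of those which also have $h(v)=0$.

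The weight $\xi_j=\bm x-m\bm x\one_{E_j}$ has mean zero, even conditionally on the height of any one vertex. Apply Lemma~\ref{l:conc}$(iii)$ to its boundary, and apply Lemma~\ref{l:conc}$(ii)$ to the weights $m\bm x\one_{E_j}$, $\frac md\one_{E_j}$ and $\frac md\one_{E_j^0}$. By Lemma~\ref{l:lll} we can fix $h$ so that, for all $j$,
\begin{equation}\label{e:heights}
|\partial\xi_j|\le d^{-1/5},\qquad|\Phi\xi_j|\le d^{-6/5},\qquad\kD_2\one_{E_j}=O(m^{-1}),\qquad\kD_2\one_{E_j^0}=O(m^{-2}).
\end{equation}
In particular $|\xi_j^*|=O(d^{-6/5})$. Hence
\[
\bm y_j=\Bigl(1-\frac1m\Bigr)\bigl(m\bm x\one_{E_j}+\xi_j^*\bigr)+\frac{\bm x}m
\qquad\text{satisfies}\qquad
\frac{\bm x}{2m}\le\bm y_j-(m-1)\bm x\one_{E_j}\le\frac{2\bm x}m .
\]
So $\bm y_j$ is a fractional matching from $V$ to $V$ which satisfies the hypotheses of Lemma~\ref{l:round}, and $\sum_{j\ne0}\bm y_j\le(m+1)\bm x$.

For each $j\ne0$ we take $n=\lfloor(1-\eta/2)pd/(2r(m+1))\rfloor$ samples of $\bm y_j$. For every edge, the probabilities with which its two arcs are to be chosen, summed over all samples, add up to at most $1$. So we can let each edge independently choose at most one sample and one orientation. Let $F$ be a sample of $\bm y_j$, and let $F_0=F\setminus(E_j\setminus E_j^0)$. By~\eqref{e:heights} and Lemmas~\ref{l:conc}$(i)$, \ref{l:round} and~\ref{l:lll}, we can arrange that every sample satisfies
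\[
\kD_2\one_F=O(r/d),\qquad\kD_2\one_{F_0}=O(r/(md)),
\]
and contains $(1-o(1))r$ disjoint perfect matchings from $V$ to $V$. No edge is chosen twice, so these matchings are edge-disjoint directed $2$-factors. There are $(1-o(1))n(m-1)r\ge(1-\eta)pd/2$ of them.

Let $M\subseteq F$ be one of them, and put $M_0=M\cap F_0$. Since $m$ is prime, a cycle inside $E_j$ visits every height. So $M_0$ meets every cycle of $M$, and (S1) holds. Finally, each edge of $J$ has an orientation in $E_{ij}$ for some $1\le i\le\sigma^{-2}$. By~\eqref{e:heights} we get $\kD\one_J=O(\sigma^{-2}/m)=O(\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:merge}]
Delete the edges of $J$ from $H$. Each vertex loses at most $2\sigma^{-2}$ edges, so $H$ remains typical by (S2) and Lemma~\ref{l:stable}$(i)$. Let $\bm x$ come from Lemma~\ref{l:exact} applied with $\eta=1/2$.

\emph{Planting the network.} Let $\kK(f,e)=1$ if $f\in M$ and $e\cap f\ne\emptyset$, and let $\kK(f,e)=0$ otherwise. The column sums of $\kK$ are at most $4$, and its row sums are at most $2d\,\one_M$. So by (S1) the kernel $\Lambda=\kD_2(\kI+\kK)$ is diffuse. Apply Lemma~\ref{l:network} with this kernel.

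Let $P$ be the set of arcs of $\mathcal N$ together with, for a prescription of the second kind, both arcs of each prescribed edge. Let $Z$ be the set of vertices covered by $P$. Let $M_1$ consist of $M_0$ and the arcs of $M$ which meet $Z$, and let $Z_1\supseteq Z$ be the set of ends of arcs in $M_1$. We have $\nu_Z\le2\kS\one_{P^*}$, $\one_{M_1}\le\one_{M_0}+\kK\nu_Z$ and $\nu_{Z_1}\le2\kS\one_{M_1}$. Therefore
\begin{equation}\label{e:light}
\kD_1\bigl(\one_{P^*}+\one_{M_1}+\nu_{Z_1}\bigr)=\tO(\rho/d).
\end{equation}

\emph{Cutting the $2$-factor.} Let $F$ contain each arc of $M$ independently with probability $\sigma$. Let $Y^+$ be the set of tails and $Y^-$ the set of heads of the arcs in $F$. Put
\[
\bm w_0=\sigma^{-1}\bm x\one_{Y^+\times Y^-},\qquad \xi_0=(\one_F-\sigma\one_M)+(\sigma\bm x-\bm w_0).
\]
Since $H$ and $M$ are edge-disjoint, $\xi_0$ has mean zero. By Lemma~\ref{l:lll} we can fix $F$ with the following properties.
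\begin{enumerate}[(a)]
\item $(Y^+,Y^-)$ is an $\Omega(\sigma^{3L+1})$-frame in $H$.
\item Every path of $\lfloor\sigma^{-2}\rfloor$ arcs in $M$ contains an arc of $F$.
\item For every $u$, both $\sigma^{-1}\sum_{v\in Y^-}\bm x(u,v)$ and $\sigma^{-1}\sum_{v\in Y^+}\bm x(v,u)$ are within $d^{-1/5}$ of $1$.
\item $|\Psi\xi_0|\le2d^{-6/5}$ and $\kD(\one_F+\bm w_0)=\tO(\sigma/d)$.
\end{enumerate}
Here (a) comes from Lemma~\ref{l:frame}, each instance of (b) fails with probability $e^{-\Omega(1/\sigma)}$, and (c) comes from Lemma~\ref{l:conc}$(iii)$. For (d) we apply Lemma~\ref{l:conc}$(i)$ to $\one_F$, Lemma~\ref{l:conc}$(ii)$ to $\bm w_0$, and McDiarmid's inequality to $\Psi\one_F$, for which $\sum c_i^2=\tO(d^{-3})$ by (S1).

Deleting $F\cup M_1$ from $M$ partitions $V\setminus Z$ into directed paths, which we call \emph{segments}. By (b) and the deletion of $J$, no edge of $H$ joins the two ends of a segment. Let $U^+$ be the set of last vertices, and $U^-$ the set of first vertices, of all segments and all paths of $\mathcal N$. Outside $Z_1$, the set $U^\pm$ agrees with $Y^\pm$. Our aim is to find a perfect matching from $U^+$ to $U^-$ in $H$ which creates no cycle consisting only of segments.

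\emph{A fractional matching.} Put
\[
\bm w_1=\sigma^{-1}\bm x\one_{U^+\times U^-},\qquad \xi_1=\one_{F\cup M_1}-\one_P-\bm w_1.
\]
The boundary of $\one_{F\cup M_1}-\one_P$ is that of a fractional matching from $U^+$ to $U^-$. So $\partial\xi_1$ vanishes except at the copies of $U^+$ in $V^+$ and of $U^-$ in $V^-$, where it equals $1-\partial\bm w_1$. By~\eqref{e:light} and~\eqref{e:hit}, every vertex has $\tO(\rho d)$ neighbours in $Z_1$. Together with (c), this gives $|\partial\xi_1|=\tO(\rho/\sigma)$.

Since $\partial\one_M=\partial\bm x$, the weight $\xi_1$ has the same boundary as
\[
\xi_0+\one_{M_1\setminus F}-\one_P+(\bm w_0-\bm w_1).
\]
By (c) we have $|\partial\xi_0|\le d^{-1/5}$. So by (d) and~\eqref{e:smooth} we may replace $\xi_0$ by a weight of absolute value $O(d^{-6/5})$. Also $|\bm w_0-\bm w_1|=O(\nu_{Z_1}/\sigma)$. By~\eqref{e:light}, we conclude that $\xi_1$ has the same boundary as some $\tilde\xi$ with $\kD_1|\tilde\xi|=\tO(\rho/(\sigma d))$.

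A core meets $Z_1$ with probability $\tO(\rho)=o(\sigma^{3L+1})$. Hence $(Y^+\setminus Z_1,Y^-\setminus Z_1)$ is still a $\kappa$-frame with $\kappa^{-3}=O(\sigma^{-10L})=O(\rho^{-1/2})$. Applying Lemma~\ref{l:correct} with this frame, we see that $\tilde\xi^*$ is supported on the arcs of $H$ from $U^+$ to $U^-$, and that $|\tilde\xi^*|=\tO(\rho^{1/2}/(\sigma d))$. Therefore $\bm x'=\bm w_1+\tilde\xi^*$ is a fractional matching from $U^+$ to $U^-$ with $\bm x'=(1+o(1))\bm w_1$. It equals $\Theta(1/(\sigma d))$ on every arc of $H$ from $U^+$ to $U^-$. By (d) and~\eqref{e:light}, it also satisfies $\kD\bm x'=\tO(\sigma/d)$.

\emph{Excluding cycles of segments.} From now on we use the frame $(X^+,X^-)$. Give each segment an independent uniform height in $\{1,\dots,m\}$. Define a weight $\bm w$ on the support of $\bm x'$ by
\[
\bm w(u,v)=
\begin{cases}
(1-1/m)\,\bm x'(u,v)&\text{if $u$ or $v$ lies on a path of $\mathcal N$,}\\
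(m-1)\,\bm x'(u,v)&\text{if the height of the segment of $v$ is one more than that of $u$,}\\
0&\text{otherwise.}
\end{cases}
\]
Put $\xi=\bm x'-\bm w$ and $\bm y=\bm w+\xi^*$, so that $\partial\bm y=\partial\bm x'$. No arc of $H$ joins the two ends of a segment, and so
\[
0\le\EE\xi\le2\bm x'/m=O(1/(m\sigma d)).
\]

Conditionally on the height of the segment containing a vertex, if there is one, each value of $\partial\bm w$ at that vertex is a sum of independent terms with mean at most $1-1/m$. So Lemma~\ref{l:conc}$(iii)$ shows that it is at most $1$, except with probability $d^{-\omega(1)}$.

Next, by Lemma~\ref{l:correct}, the coefficients of $\xi(e)$ in $(\Phi\xi)(f)$ and in $(\kD\xi^*)(f)$ are at most $d^{1/20}$ times the corresponding entries of the diffuse kernels $\kD_1$ and $\kD(\kS+\kD_1)$. So both quantities have mean $O(d^{1/20}/(m\sigma d))=O(\sigma/d)$ in absolute value. Lemma~\ref{l:conc}$(ii)$ applies to them, and also to $\kD\bm w$, whose mean is at most $\kD\bm x'$. Each height affects only the events near the two ends of its segment. By Lemma~\ref{l:lll} we can therefore fix the heights so that
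\[
\partial\xi\ge0,\qquad|\Phi\xi|=O(\sigma/d),\qquad\kD\bm y=\tO(\sigma/d).
\]

On every arc of $H$ from $U^+$ to $X^-$ or from $X^+$ to $U^-$ we have $\bm w=\Theta(1/(\sigma d))$. The weight $\xi^*$ is supported on these arcs, and $\Sigma\xi\ge0$. It follows that $\bm y$ is a fractional matching from $U^+$ to $U^-$ with the same support as $\bm w$, and that it satisfies the hypotheses of Lemma~\ref{l:round}.

\emph{Rounding and merging.} By Lemmas~\ref{l:round}, \ref{l:conc}$(i)$ and~\ref{l:lll}, the support of $\bm y$ contains a perfect matching $F'$ from $U^+$ to $U^-$ with $\kD\one_{F'}=\tO(\sigma/d)$. Together with the segments and the paths of $\mathcal N$, it forms a family of disjoint directed cycles. These cover all vertices except those of a prescription of the second kind.

Heights increase along each arc of $F'$ between two segments. So every cycle contains a path of $\mathcal N$, and in particular has at least three vertices. By Lemma~\ref{l:network}$(iv)$, the cycles can be merged into one cycle $C$ which obeys the prescription. Finally $C\triangle M\subseteq F\cup M_1\cup P^*\cup F'$, and the bound on $\kD\one_{C\triangle M}$ follows.
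\end{proof}

\section{The hitting times}\label{s:hit}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Give the edges independent uniform labels in $[0,1]$. The process inserts the edges in increasing order of label, and $G_p$ consists of the edges with label at most $p$. Fix $1\le k\le(1-\eta)d$, and let $G'$ be the first graph in the process with minimum degree $k$. It suffices to show that $G'$ has a full packing with probability $1-o(1/d)$, uniformly in $k$.

Define $p=1-q$ by
\[
\pi:=\PP(\Bin(d,p)<k)=d^3/N.
\]
Then $q^d\le\pi\le e^{-d/(2L)}$. So $p$ is at least a constant $p_0>0$, and $Nq^{2d}\le d^6/N\le1$.

We claim that $k\le(1-\eta')pd$ for some constant $\eta'\in(0,\eta/2)$ depending only on $L$ and $\eta$. If this fails, then $p\le1-\eta/2$, and Stirling's formula gives $\pi\ge\exp(-O(\eta'^2)d-O(\log d))$. For small $\eta'$ this contradicts $\pi\le e^{-d/(2L)}$.

Let $\eps$ be given by Theorem~\ref{t:pack} for $p_0$ and $\eta'/2$. Let $c$, $K$ and $B$ be as in Lemma~\ref{l:random}, applied with $C=2$. We show that each of the following holds with probability $1-o(1/d)$.
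\begin{enumerate}[(a)]
\item The set $B$ is $K$-scattered, and some $(p,\eps)$-typical graph $H$ agrees with $G_p$ on all edges which do not meet $B$.
\item $\delta(G_p)<k$, and hence $G_p\subseteq G'$.
\item No vertex of degree less than $k+3K$ in $G_p$ has another vertex of $B$ within distance two.
\end{enumerate}
Statement (a) is Lemma~\ref{l:random}. For (b), the number of vertices of degree less than $k$ has mean $d^3$. By conditioning on the edge between two adjacent vertices, we see that its variance is at most $d^3+Nd(\pi/q)^2$. Since $\pi\le2^dq^{\eta d}$, we have $q^{-2}=O(\sqrt N)$, and so the variance is at most $2d^3$. Now apply Chebyshev's inequality.

For (c), note that $\PP(\Bin(d,p)<j+1)\le(2d/q)\,\PP(\Bin(d,p)<j)$ for all $j\ge1$. Given two vertices, we condition on the edge between them, if there is one, and use the last statement of Lemma~\ref{l:random}. The expected number of pairs violating (c) is thus at most
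\[
Nd^2\cdot\pi\,(2d/q)^{3K+1}\cdot q^{cd}=o(1/d).
\]

Assume that (a)--(c) hold. We construct $\lfloor k/2\rfloor$ prescriptions of the first kind on $B$ and, if $k$ is odd, one more of the second kind, all edge-disjoint and all contained in $G'$. For each $b\in B$ we must choose $k$ distinct neighbours of $b$ in $G'$ outside $B$, so that no vertex is chosen twice for the same prescription. If no other vertex of $B$ lies within distance two of $b$, then any $k$ neighbours will do. Otherwise $b$ has at least $k+3K$ neighbours by (c), and we choose greedily. At each choice we must avoid fewer than $k$ vertices already chosen for $b$, at most $K$ vertices of $B$, and at most $2K$ vertices chosen by other members of $B$ for the same prescription.

Theorem~\ref{t:pack} now gives edge-disjoint cycles obeying these prescriptions. Their edges which meet $B$ are prescribed, and their other edges lie in $G_p$, so they all lie in $G'$. The first $\lfloor k/2\rfloor$ of them are Hamilton cycles. If $k$ is odd and $N$ is even, then the last cycle has even length, and every second edge of it, together with the last prescription, forms the required perfect matching.
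\end{proof}

\begin{remark}
Suppose that $N\le e^{O(d)}$, and let $p>0$ be any constant. Then Lemma~\ref{l:random} and the last two paragraphs of the proof show that there is a constant $K$ such that whp every graph $G'$ with $G_p\subseteq G'\subseteq G$ and $\delta(G')\ge3K+2$ is Hamiltonian. For the hypercube this answers a question in~\cite[Section 1.5]{CEGKO}, where the same statement was asked for under the assumption of linear minimum degree.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:perm}]
Here $d=n$ and $N=(n+1)!$. By Theorem~\ref{t:main} and Proposition~\ref{p:examples}, it suffices to find the limiting probability that the minimum degree is at least $k$, for $k=1$ in $(i)$ and $k=2$ in $(ii)$. With $q=1-p$, Stirling's formula shows that the expected numbers of vertices of degree less than $1$ and less than $2$ are
\[
Nq^n\sim\sqrt{2\pi}\,n^{3/2}e^{-s}\qquad\text{and}\qquad Nq^n\Bigl(1+\frac{np}q\Bigr)\sim\sqrt{2\pi}\,n^{7/2}e^{-s-1}.
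\]
The degree of a vertex is independent of the degrees of its non-neighbours. The expected number of adjacent pairs of such vertices is $O(n/(Nq^2))=o(1)$. By the Chen--Stein method~\cite{AGG}, the relevant count is asymptotically Poisson in each case, and the result follows.
\end{proof}

\section{Routable graphs}\label{s:examples}

\begin{proof}[Proof of Proposition~\ref{p:examples}]
$(i)$ A $d$-polytope with no triangular $2$-face has at least $2^d$ vertices~\cite{BB90}. If $a$ is a facet containing a vertex $w$, let $w^a$ be the unique neighbour of $w$ outside $a$. A vertex outside $a$ has at most one neighbour in $a$, since two such neighbours would span a triangular $2$-face with it. So the map $w\mapsto w^a$ is injective.

An edge $ww'$ lies in $d-1$ facets. For each such facet $a$, the other $d-2$ intersect in a $2$-face containing $w$, $w'$, $w^a$ and $(w')^a$. Different choices of $a$ give different $2$-faces. If this face is a quadrilateral, then $w^a$ and $(w')^a$ are adjacent, and we call $a$ \emph{good} for $ww'$.

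Let $W=xuvy$. Choose a facet $a$ which contains $W$ and is good for its edges, so that the vertices $w^a$ for $w\in W$ form a walk $W^a$. Then choose a facet $b\ne a$ which contains $W$, and hence $W^a$, and is good for the edges of $W^a$. There are at least $d/4-4$ possibilities each time, and we take the pair $(a,b)$ uniformly at random. Writing $w^{ab}=(w^a)^b$, we let the bypass be
\[
x,\ x^a,\ x^{ab},\ u^{ab},\ v^{ab},\ y^{ab},\ y^a,\ y.
\]
The vertices $x,y$ lie in both facets, and $x^a,y^a$ lie only in $b$. Each $w^{ab}$ lies in neither, as $w$ is the only neighbour of $w^a$ in $a$. So, by injectivity, the bypass is a path whenever $W$ is.

A vertex at bounded distance from $w$ lies in all but $O(1)$ of the facets containing $w$. Every inner vertex of the bypass lies outside $a$. So a given vertex is an inner vertex for only $O(1)$ values of $a$, which gives (R1).

For (R2), fix $u$, $v$ and $f$, and write $x=u^s$ and $y=v^t$. If $f$ is the first edge of the bypass, then each of $s$ and $a$ misses an end of $f$. If $f$ is the last edge, the same holds for $t$ and $a$, and otherwise it holds for $a$ and $b$. So in each case two of $s,t,a,b$ are restricted to $O(1)$ values. Thus $f$ lies in the bypass for $O(d^2)$ quadruples $(s,t,a,b)$, each of which contributes $O(d^{-2})$ to the sum.

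For (R3), note that $(W,a,b)$ is determined by the first five edges of the bypass, and also by the last five. There are $O(d^4)$ walks of length five through $f$, so the sum in (R3) is $O(d^2)$.

$(ii)$ The middle layers graph has as its vertices the subsets of $[2d-1]$ of size $d-1$ or $d$, joined by inclusion. Given $W=xuvy$, choose uniformly an element $a$ which lies in all four sets and an element $b$ which lies in none of them. There are $\Omega(d^2)$ such pairs. Put $w^{ab}=(w\setminus\{a\})\cup\{b\}$, and let $w'$ be the unique common neighbour of $w$ and $w^{ab}$. The bypass is
\[
x,\ x',\ x^{ab},\ u^{ab},\ v^{ab},\ y^{ab},\ y',\ y,
\]
and it is a path whenever $W$ is. Every inner vertex differs from $x$ in $a$ or $b$, and in $O(1)$ elements altogether, which gives (R1). Let $s$ and $t$ be the elements in which $x$ differs from $u$ and $y$ differs from $v$. Once $u$, $v$ and $f$ are fixed, each position of $f$ in the bypass restricts two of $s,t,a,b$ to $O(1)$ values, which gives (R2). The first five edges, and also the last five, determine $(W,a,b)$, which gives (R3).

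The odd graph is the quotient of the middle layers graph under complementation, and the quotient map is a double cover. We lift a walk, take its bypass and project it. Complementary sets are at distance $2d-1$, so for large $d$ a path is still bypassed by a path. The bounds (R1)--(R3) change by at most a factor of two. Both graphs have at least $\binom{2d-1}{d}\ge2^d$ vertices.
\end{proof}

In the permutahedron of a finite Coxeter group, the $2$-faces at an edge correspond to pairs of generators containing a given one. Such a face is an even polygon, and is a quadrilateral when the pair commutes. A finite Coxeter diagram has maximum degree at most three, so each edge lies in at most three other $2$-faces. In the associahedron, all $2$-faces are quadrilaterals or pentagons, and each edge lies in at most four pentagons. So these polytopes belong to class $(i)$ once their dimension is large.

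\section{Discussion}\label{s:discuss}

Theorem~\ref{t:main} stops short of the very end of the process, because the proof of Theorem~\ref{t:pack} keeps a positive proportion of the edges in reserve. After that point it gives only $(1/2-o(1))d$ edge-disjoint Hamilton cycles. We expect the restriction to be unnecessary. Removing it would in particular decompose the permutahedron into Hamilton cycles and at most one perfect matching.

\begin{conjecture}
Under the assumptions of Theorem~\ref{t:main}, whp the process has a full packing at every step.
\end{conjecture}

We used the bound $N\ge e^{d/L}$ to ensure that $p$ is at least a constant at the hitting time, so that a positive proportion of routes survive. The complete graph is routable but too small for this, and a common proof for the simplex, the cube and the permutahedron would need a different way of building the network.

\begin{question}
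Does the hitting time for Hamiltonicity equal that for minimum degree two in every connected $L$-routable graph of growing degree, whatever its order?
\end{question}

Finally, quadrilaterals entered the argument only as a convenient source of bypasses. In a simple polytope every path of length two lies in a $2$-face, so it is natural to ask whether small faces of any shape are enough.

\begin{question}
Fix $s$. Is the graph of every simple polytope of sufficiently large dimension, all of whose $2$-faces have at most $s$ sides, Hamiltonian? If so, does its random subgraph process whp become Hamiltonian when the minimum degree reaches two?
\end{question}

\end{document}
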